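\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\ra}{\rightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\epv}{\mbox{}\hfill$\Box$\medskip}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
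\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\kg}{kg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ev}{ev}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Krull-Gabriel dimension and Galois coverings\\ without local support-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a locally bounded category over an algebraically closed field $K$ and $G$ a torsion-free group of automorphisms of $R$ acting freely on the objects. We prove that $R$ and $R/G$ have the same Krull-Gabriel dimension. This was known when $R$ is locally support-finite and intervally finite and $G$ is admissible; we need none of these hypotheses. More generally, it is enough that all torsion subgroups of $G$ are finite, of order invertible in $K$. The covering then preserves the dimension of every single finitely presented functor. As an application, the repetitive category and the trivial extension of an arbitrary algebra have equal Krull-Gabriel dimensions.
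\end{abstract}

\section{Introduction and main results}

Let $K$ be an algebraically closed field and $R$ a locally bounded $K$-category, for instance a basic finite dimensional algebra. Write $\md(R)$ for the category of finite dimensional right $R$-modules and $\CF(R)$ for the abelian category of finitely presented contravariant $K$-linear functors $\md(R)\ra\md(K)$. The \textit{Krull-Gabriel filtration} of $\CF(R)$ starts with $\CF(R)_{-1}=0$. The term $\CF(R)_{\alpha+1}$ consists of the functors whose length in $\CF(R)/\CF(R)_{\alpha}$ is finite, and at limit ordinals one takes unions. The \textit{Krull-Gabriel dimension} $\KG(R)$ is the first $\alpha$ with $\CF(R)_{\alpha}=\CF(R)$, and it is $\infty$ when there is no such $\alpha$.

This invariant is expected to detect the representation type: M. Prest conjectures that it is finite exactly for the domestic algebras, see \cite{Pr}. By a theorem of M. Auslander \cite{Au}, it vanishes exactly for the representation-finite algebras. H. Krause \cite{Kr2} shows that no algebra has dimension $1$, and W. Geigle \cite{Ge} obtains the value $2$ for tame hereditary algebras. For string algebras the conjecture is confirmed in \cite{Sch} and \cite{LPP}.

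Many algebras are understood through their Galois coverings, so one wants to compare $\KG(R)$ with $\KG(A)$ for a Galois covering $F:R\ra A=R/G$. G. Pastuszak \cite{P1} approaches this problem through the exact functor
$$\Phi:\CF(R)\ra\CF(A),\qquad \Coker\Hom_R(-,f)\mapsto\Coker\Hom_A(-,F_{\lambda}(f)),$$
where $F_\lambda$ is the push-down functor. The main theorem of \cite{P1} asserts that $\KG(R)=\KG(A)$ if $R$ is locally support-finite and $G$ is torsion-free and admissible. One step of its proof is corrected in \cite{P2}, under the additional assumption that $R$ is intervally finite; see the account in \cite[Section 1]{P3}, where the two assumptions on $R$ are described as seemingly necessary. Without them, Pastuszak proves the inequality $\KG(R)\leq\KG(A)$ in \cite[Theorem 1.2]{P3}. In a related direction, S. Sardar \cite{Sa} treats the equality for skew group algebras of finite abelian groups.

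Local support-finiteness is a serious restriction. For torsion-free $G$ it forces $F_\lambda$ to be dense \cite{DS}, and it already fails for the universal covering of the Kronecker algebra. We show that no assumption on $R$ is needed. Consider the following condition on a group $G$:
\begin{equation}\tag{$*$}
\text{every torsion subgroup of $G$ is finite, of order invertible in $K$.}
\end{equation}
It holds for all torsion-free groups and, in characteristic zero, for all groups with a torsion-free subgroup of finite index.

\begin{thm}\label{main}
Assume that $R$ is a locally bounded $K$-category and $G$ is a group of $K$-linear automorphisms of $R$ which acts freely on the objects and satisfies $(*)$. Put $A=R/G$.
\begin{enumerate}[\rm(1)]
\item For every $T\in\CF(R)$ and every ordinal $\alpha$, the conditions $T\in\CF(R)_{\alpha}$ and $\Phi(T)\in\CF(A)_{\alpha}$ are equivalent.
\item $\KG(R)=\KG(A)$.
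\end{enumerate}
\end{thm}

The number of $G$-orbits may be infinite. The assertion (1) is false without the condition on the characteristic, see Remark \ref{sharp}.

The difficulty lies in the \textit{modules of the second kind}, by which we mean the indecomposables in $\md(A)$ that are not direct summands of any $F_\lambda(Z)$ with $Z\in\md(R)$. Their pull-ups contain infinite periodic $R$-modules $N$. Our key observation is that a homomorphism starting in $N$ which neither splits nor is a limit of finitely supported homomorphisms allows us to modify $N$ independently at infinitely many places. The resulting Cantor set of modules forces the whole Krull-Gabriel filtration to vanish on $N$. Consequently, the modules of the second kind which the filtration does detect are controlled by $K[t,t^{-1}]$-modules. We then show that their contribution lies at least one level below that of $N$, so they do not raise the dimension.

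Several ingredients come from earlier work. The study of modules of the second kind through periodic summands and their stabilizers is due to P. Dowbor and A. Skowro\'nski \cite{DS}. Yu. Drozd and S. Ovsienko \cite{DO} describe these modules for tame coverings by means of boxes; Proposition \ref{second} is in the same spirit, but does not use their theorem. We also use the transfer argument of D. G. Higman \cite{Hi}, and linear relations as in the functorial filtration method \cite{Ri}. Our proofs do not depend on \cite{P1,P2,P3}.

Sections 2 and 3 contain preparatory facts on modules and functors. In Section 4 we prove the observation above and deduce that stabilizers of simple functors are small. Section 5 deals with modules of the second kind. Theorem \ref{main} is proved in Section 6, as a part of Theorem \ref{detailed}. Section 7 gives applications.

\section{Galois coverings and locally finite dimensional modules}

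In Sections 2--6, $R$ is a locally bounded $K$-category, $G$ is a group of $K$-linear automorphisms of $R$ acting freely on the objects, and $A=R/G$. We refer to \cite{BG,Ga,DS} for these notions. The condition $(*)$ is not used before Section 5. The letter $h$ always stands for an element of $G$ of infinite order, and $\Lambda=K[h,h^{-1}]$.

The category of all right $R$-modules is denoted by $\Mod(R)$. A module $M$ is \textit{locally finite dimensional} (\textit{lfd}) if $\dim_K M(x)<\infty$ for all objects $x$. Its support $\supp(M)$ is the set of all $x$ with $M(x)\neq0$. The modules in $\md(R)$ are the lfd modules with finite support, and they are finitely presented. The functor $D=\Hom_K(-,K)$ is a duality between lfd modules over $R$ and over $R^{\op}$. If $\Omega$ is a set of objects, then $M|_\Omega$ is the restriction of $M$ to the full subcategory on $\Omega$.

Put ${}^gM=M\circ g^{-1}$ for $g\in G$, and let $H$ be a subgroup of $G$. An \textit{$H$-equivariant} module is an $R$-module $M$ with isomorphisms $\sigma_g:{}^gM\ra M$, $g\in H$, such that $\sigma_{gg'}=\sigma_g\circ{}^g\sigma_{g'}$. For $H=\gen{h}$, any isomorphism ${}^hM\ra M$ defines such a structure. If $M,M'$ are $H$-equivariant, then $H$ acts on $\Hom_R(M,M')$ by $g\cdot f=\sigma_g\circ{}^gf\circ\sigma_g^{-1}$. The pull-up functor identifies $\Mod(R/H)$ with the category of $H$-equivariant modules and $H$-invariant homomorphisms. Then $\md(R/H)$ consists of the $H$-equivariant lfd modules supported on finitely many $H$-orbits. We omit the pull-up functor from the notation. Thus an $A$-module is also an $R$-module, and $\Hom_A(X,Y)=\Hom_R(X,Y)^G$.

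We use the fact that a directed inverse system of nonempty finite dimensional affine spaces and affine maps has a nonempty limit. The next lemma is well known.

\begin{lm}\label{lfd} The following assertions hold.
\begin{enumerate}[\rm(1)]
\item Every lfd module is a direct sum of modules with local endomorphism rings. If $N$ is an indecomposable lfd module, then the residue field of $\End_R(N)$ is $K$. The residue $\chi(e)\in K$ of an endomorphism $e$ is determined by $e_x$, for any single $x\in\supp(N)$.
\item If $N$ is lfd and $\Omega$ is a finite set of objects, then there is a finite set $\Omega'\supseteq\Omega$ such that every endomorphism of $N|_{\Omega'}$ agrees on $\Omega$ with an endomorphism of $N$.
\item Let $N$ be an indecomposable direct summand of the $R$-module $X$, where $X\in\md(A)$. Then $\supp(N)$ is a finite union of orbits of $G_N=\{g\in G\mid{}^gN\cong N\}$.
\end{enumerate}
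\end{lm}

{\bf Proof.} (1) For the decomposition see \cite[Section 2]{DS} or \cite[Theorem 1.1]{BCB}. The rest holds because the image of $\End_R(N)$ in $\End_K(N(x))$ is a finite dimensional local algebra and $K$ is algebraically closed.

(2) Choose $\Omega'$ so that the image of $\End(N|_{\Omega'})$ in $\End(N|_\Omega)$ has the least possible dimension. The extensions of an element of this image to larger finite sets form an inverse system of nonempty finite dimensional affine spaces. Take a point of its limit.

(3) The modules ${}^gN$, for $gG_N\in G/G_N$, are pairwise nonisomorphic summands of $X$. By (1) and Azumaya's theorem, at most $\dim_KX(x)$ of them are nonzero at a given object $x$. So $Gx\cap\supp(N)$ is a finite union of $G_N$-orbits. Finally, $\supp(X)$ is a finite union of $G$-orbits. \epv

Call a homomorphism $f:M\ra M'$ of lfd modules \textit{finite} if $f_x=0$ for almost all $x$. Call it \textit{localizable} if on every finite set of objects it agrees with some finite homomorphism. The localizable homomorphisms form an ideal $J$. The space $J(M,M')$ is the closure of the space of finite homomorphisms in the product topology, where $K$ is discrete.

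\begin{lm}\label{smith}
Assume that $M,M'$ are $\gen h$-equivariant lfd modules and at least one of them belongs to $\md(R/\gen h)$.
\begin{enumerate}[\rm(1)]
\item $\Hom_R(M,M')=J(M,M')\oplus E$ as $\Lambda$-modules, with $\dim_KE<\infty$.
\item Every $h$-invariant element of $J(M,M')$ equals $\sum_{n\in\ZZ}h^n\cdot v$ for a finite homomorphism $v$.
\item There is a finite set $\Omega$ such that every homomorphism $M\ra M'$ vanishing on one of the sets $h^n\Omega$ is localizable.
\end{enumerate}
\end{lm}

{\bf Proof.} The space $\Hom_R(M,M')$ is the kernel of the map
$$\delta:\prod_x\Hom_K(M(x),M'(x))\ra\prod_{x,y}\Hom_K(R(x,y)\otimes M(y),M'(x))$$
which expresses naturality. In both products $\gen h$ permutes the nonzero factors freely. There are finitely many orbits, by the assumption and local boundedness. So the products have the form $\widehat\Lambda^a$ and $\widehat\Lambda^b$, where $\widehat\Lambda=\prod_{n\in\ZZ}Kh^n$. Since $\delta$ is continuous and commutes with $h$, it is given by a matrix over the principal ideal domain $\Lambda$.

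Invertible matrices over $\Lambda$ act as homeomorphisms and preserve finitely supported elements. Passing to the Smith normal form, we may therefore write
$$\Ker(\delta)=\widehat\Lambda^r\oplus E,\qquad E=\bigoplus_{i=r+1}^{a}\Ker(q_i:\widehat\Lambda\ra\widehat\Lambda),\qquad 0\neq q_i\in\Lambda.$$
An element of $\Ker(q_i)$ solves a linear recurrence in both directions, so it is determined by any block of consecutive coefficients of a fixed length. Hence $E$ is finite dimensional and discrete, and has no nonzero finitely supported element. It follows that the finite homomorphisms form $\Lambda^r$ and that $J(M,M')=\widehat\Lambda^r$. This gives (1), and (2) holds since the invariants of $\widehat\Lambda$ are the multiples of $\sum_nh^n$. The projection onto $E$ is continuous, so it kills all homomorphisms vanishing on a suitable finite set $\Omega$. As $J(M,M')$ is stable under $h$, we get (3). \epv

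Let $H$ be a subgroup of $G$ and $M\in\md(R/H)$. Its push-down along $R/H\ra A$ is $\Ind(M)=\bigoplus_{gH\in G/H}{}^gM\in\md(A)$; for $H=1$ this is $F_\lambda(M)$. Let $\iota:M\ra\Ind(M)$ and $\pi:\Ind(M)\ra M$ correspond to the trivial coset. The direct sum is finite at each object, so it is also a product. Hence $f\mapsto f\iota$ and $f\mapsto\pi f$ are isomorphisms
\begin{equation}\label{adj}
\Hom_A(\Ind(M),X)\cong\Hom_R(M,X)^H,\quad \Hom_A(X,\Ind(M))\cong\Hom_R(X,M)^H.
\end{equation}

Assume that $X,Y\in\md(A)$ and $v\in\Hom_R(X,Y)^H$ vanishes outside finitely many $H$-orbits. The sum $\Tr_H^G(v)=\sum_{gH\in G/H}g\cdot v$ is finite at each object and defines an $A$-homomorphism. This \textit{transfer} is transitive, commutes with composition with $A$-homomorphisms, and satisfies $\Tr_H^G(\iota\pi)=1$. Together with (\ref{adj}), this shows that for $H$-invariant $b:X\ra M$ and $a:M\ra Y$,
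\begin{equation}\label{trace}
\Tr_H^G(ab)\text{ factors through }\Ind(M).
\end{equation}
Let $\CI$ be the ideal of all homomorphisms in $\md(A)$ which factor through some $F_\lambda(Z)$, $Z\in\md(R)$.

\begin{lm}\label{transfer}
Assume that $M\in\md(R/\gen h)$ and $X\in\md(A)$. An $A$-homomorphism $f:\Ind(M)\ra X$ belongs to $\CI$ if $f\iota$ is localizable. An $A$-homomorphism $f:X\ra\Ind(M)$ belongs to $\CI$ if $\pi f$ is localizable.
\end{lm}

{\bf Proof.} In the first case Lemma \ref{smith} (2) gives $f\iota=\sum_nh^n\cdot v$ with $v$ finite. Thus $f=\Tr_{\gen h}^G(f\iota\pi)=\Tr_1^G(v\pi)$. The image of $v\pi$ is finite dimensional, so $f\in\CI$ by (\ref{trace}). In the second case we get $f=\Tr_1^G(\iota v)$ in the same way. \epv

\section{Finitely presented functors and the functor $\Phi$}

It is convenient to work with covariant functors. Let $\CC=\CC(R)$ be the abelian category of finitely presented covariant $K$-linear functors $\md(R)\ra\md(K)$, and put $\CD=\CC(A)$. Their Krull-Gabriel filtrations are $(\CC_\alpha)$ and $(\CD_\alpha)$, where the index $-1$ is allowed. Let $\kg(T)$ be the least $\alpha$ with $T\in\CC_\alpha$, or $\infty$ if there is none. If $T\neq0$ and $\kg(T)<\infty$, then $\kg(T)=\beta+1$ for some $\beta\geq-1$. We have $T\in\CC_{\alpha+1}$ if and only if there is a bound on the number of factors outside $\CC_\alpha$ in finite chains of subobjects of $T$.

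Finitely generated subfunctors of objects of $\CC$ belong to $\CC$. Since $\md(R)$ has almost split morphisms \cite{BG}, simple functors are finitely presented. So $\CC_0$ consists of all $K$-linear functors $\md(R)\ra\md(K)$ of finite length, that is, of those which vanish on almost all indecomposables, up to isomorphism.

A functor $T=\Coker\Hom_R(f,-)$, with $f:Z\ra Z'$ in $\md(R)$, extends to $\Mod(R)$ by the same formula. The extension commutes with direct sums and direct limits, and $\ev_M:T\mapsto T(M)$ is exact for each $M$. A \textit{window} for $T$ is a finite set $\Omega$ of objects such that the extension factors through $M\mapsto M|_\Omega$. Any finite set containing the objects that occur in finite projective presentations of $Z$ and $Z'$ is a window. If $\Omega$ is a window and $v$ is a homomorphism, then $T(v)$ depends only on $v|_\Omega$, and it is bijective when $v|_\Omega$ is. If $M$ is lfd, then $\dim_KT(M)<\infty$.

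We need the following standard facts on purity, see \cite{He}, \cite{Kr1} and \cite[Chapter 12]{Kr3}.
\begin{enumerate}[\rm(P1)]
\item A homomorphism $f:N\ra M$ is a pure monomorphism if and only if for all $c:Z\ra Z'$ in $\md(R)$, $a:Z\ra N$ and $a':Z'\ra M$ with $fa=a'c$, the map $a$ factors through $c$. Every lfd module $N$ is pure-injective, that is, pure monomorphisms starting in $N$ split.
\item The assignment $M\mapsto\ev_M$ is an equivalence from the category of modules annihilated by $\CC_\alpha$ to the category of exact $K$-linear functors $\CC/\CC_\alpha\ra\Mod(K)$. The left exact $K$-linear functors $\CC/\CC_\alpha\ra\Mod(K)$ form a Grothendieck category. Its injective objects are the functors $\ev_M$ with $M$ pure-injective. If $S$ is simple in $\CC/\CC_\alpha$, then $\Hom_{\CC/\CC_\alpha}(S,-)$ is a simple object of it.
\end{enumerate}

The group $G$ acts on $\CC$ by $(gT)(M)=T({}^{g^{-1}}M)$, and this action preserves each $\CC_\alpha$. If $M$ is $H$-equivariant and $g\in H$, we identify $(gT)(M)$ with $T(M)$ by means of $T(\sigma_{g^{-1}})$. For an $R$-homomorphism $v$ between such modules we then have $(gT)(v)=T(g^{-1}\cdot v)$.

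Define $\Phi(T)(X)=T(X)$ for $T\in\CC$ and $X\in\md(A)$. This is exact in $T$, and $\Phi(\Hom_R(Z,-))=\Hom_A(F_\lambda(Z),-)$. So we obtain an exact functor $\Phi:\CC\ra\CD$. Under the identifications above, $\Phi\circ g=\Phi$ for all $g\in G$, on objects and on morphisms.

The equivalence $\CF(R)\ra\CC(R^{\op})$, $T\mapsto TD$, turns the functor $\Phi$ of Section 1 into the present one for $R^{\op}$, because $D$ commutes with $F_\lambda$ on finite dimensional modules. Moreover, $T\mapsto T^\vee=DTD$ is a duality $\CC(R)\ra\CC(R^{\op})$ commuting with $G$, and $T^\vee(DM)\cong DT(M)$ naturally in $T$ and in the lfd module $M$. Hence
\begin{equation}\label{dual}
\kg(T^\vee)=\kg(T),\qquad\Phi(T^\vee)\cong\Phi(T)^\vee,
\end{equation}
where the isomorphism is natural and respects $\Phi\circ g=\Phi$. In particular, $\KG(R)$ is the Krull-Gabriel dimension of $\CC$, and it suffices to prove Theorem \ref{main} for $\Phi:\CC\ra\CD$.

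The first assertion below is the known half of the theorem, see \cite{P3}.

\begin{lm}\label{easy} Assume that $T\in\CC$ and $Z\in\md(R)$.
\begin{enumerate}[\rm(1)]
\item If $\Phi(T)\in\CD_\alpha$, then $T\in\CC_\alpha$.
\item Every object of $\CD$ is a subquotient of an object in the image of $\Phi$.
\item Every morphism $\Hom_A(F_\lambda(Z),-)\ra\Phi(T)$ is a finite sum $\sum_g\Phi(v_g)$ with $v_g:\Hom_R(Z,-)\ra gT$.
\end{enumerate}
\end{lm}

{\bf Proof.} We have $\Phi(T)(F_\lambda(Z))=\bigoplus_{g\in G}(gT)(Z)$. This gives (3) by the Yoneda lemma, and also (1) for $\alpha=-1$. If (1) holds for $\alpha$, then $\Phi$ sends a chain with $n$ factors outside $\CC_\alpha$ to a chain with at least $n$ factors outside $\CD_\alpha$. So (1) holds for $\alpha+1$, and limit steps are immediate. For (2), every $X\in\md(A)$ is a quotient of $F_\lambda(Z')$ for a projective $Z'\in\md(R)$, so $\Hom_A(X,-)$ embeds in $\Phi(\Hom_R(Z',-))$. \epv

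The next two lemmas are variants of familiar facts from the model theory of modules \cite{Zi,Pr}.

\begin{lm}\label{pointed}
Assume that $T\in\CC$, $M,M'$ are lfd modules, $w\in T(M)$ and $w'\in T(M')$. If no homomorphism $v:M\ra M'$ satisfies $T(v)(w)=w'$, then there is a subobject $U\subseteq T$ in $\CC$ with $w\in U(M)$ and $w'\notin U(M')$.
\end{lm}

{\bf Proof.} Write $M=\varinjlim Z_i$ with $Z_i\in\md(R)$, so that $w$ comes from compatible elements $w_i\in T(Z_i)$. Let $U_i$ be the image of the morphism $\Hom_R(Z_i,-)\ra T$ given by $w_i$. Then $w\in U_i(M)$. If $w'\in U_i(M')$ for all $i$, then the finite dimensional affine spaces $\{v:Z_i\ra M'\mid T(v)(w_i)=w'\}$ are nonempty. A point of their inverse limit contradicts the assumption. \epv

\begin{lm}\label{scattered}
Assume that $(M_p)$ is a family of lfd modules indexed by a nonempty topological space, and that $d_p(U)=\dim_KU(M_p)$ is locally constant in $p$ for every $U\in\CC$. If $\kg(T)<\infty$, then there is a nonempty open set on which all the functions $p\mapsto d_p(U)$, for subobjects $U\subseteq T$ in $\CC$, are constant.
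\end{lm}

{\bf Proof.} Say that $T$ is \textit{steady} on a set if all these functions are constant there. Call a pair $(T,O)$ \textit{bad of weight $d$} if $\kg(T)<\infty$, the set $O$ is nonempty and open, $d_p(T)=d$ on $O$, and $T$ is steady on no nonempty open subset of $O$. Necessarily $d>0$. We must show that there are no bad pairs.

If $U$ and $T/U$ are steady on a set, then so is $T$, because $d_p(V)=d_p(V\cap U)+d_p((V+U)/U)$ for $V\subseteq T$. Therefore, if $(T,O)$ is bad and $d_p(U)$ is constant on a nonempty open set $O'\subseteq O$, then $(U,O'')$ or $(T/U,O'')$ is bad for some $O''\subseteq O'$.

Suppose that bad pairs exist. Choose one, $(T,O)$, with least weight $d$, then with least $\kg(T)=\beta+1$, and then with least length of $T$ in $\CC/\CC_\beta$. There is $U\subseteq T$ such that $d_p(U)$ is not constant on $O$. By the previous paragraph and the minimality of $d$, it takes no value strictly between $0$ and $d$. So it takes both values $0$ and $d$. Applying the previous paragraph to these two open sets, we see that both $T/U$ and $U$ occur in bad pairs of weight $d$. Then neither belongs to $\CC_\beta$, so both are shorter than $T$ in $\CC/\CC_\beta$. This is a contradiction. \epv

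\section{Periodic modules and stabilizers of simple functors}

By an \textit{$h$-line} we mean a module $N\in\md(R/\gen h)$ which is indecomposable as an $R$-module. Its support is infinite. We call $N$ \textit{ranked} if $T(N)\neq0$ for some $T\in\CC$ with $\kg(T)<\infty$. The following proposition is the key step of the paper.

\begin{prop}\label{rigid}
Assume that $N$ is a ranked $h$-line and $M$ is an $\gen h$-equivariant lfd module. An $R$-homomorphism $N\ra M$ is localizable if and only if it is not a split monomorphism. An $R$-homomorphism $M\ra N$ is localizable if and only if it is not a split epimorphism.
\end{prop}

{\bf Proof.} The module $DN$ is a ranked $h$-line over $R^{\op}$, so it is enough to prove the first assertion. A finite endomorphism of $N$ is not invertible, since $\supp(N)$ is infinite. By Lemma \ref{lfd} (1), $\chi$ vanishes on $J(N,N)$. So a localizable homomorphism is not a split monomorphism.

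The homomorphisms $f:N\ra M$ that are not split monomorphisms are those with $\chi(bf)=0$ for all $b:M\ra N$. They form a $\Lambda$-submodule. Suppose that it is larger than $J(N,M)$. By Lemma \ref{smith} (1), it contains an eigenvector $f\notin J(N,M)$ of $h$. After multiplying the structure map $\sigma_h$ of $M$ by a scalar, we have $h\cdot f=f$. Fix $T\in\CC$ with $\kg(T)<\infty$ and $0\neq w\in T(N)$. We construct a family of modules contradicting Lemma \ref{scattered}.

\textit{Step 1: the family.} By (P1) there are $c:Z\ra Z'$ in $\md(R)$, $a:Z\ra N$ and $a':Z'\ra M$ such that $fa=a'c$ and $a$ does not factor through $c$. Choose a finite set $\Omega$ which contains $\supp(Z)$ and $\supp(Z')$, is a window for $T$ and for $\Hom_R(Z',-)$, and satisfies Lemma \ref{smith} (3) for $\Hom_R(N,M)$. Take $\Omega'\supseteq\Omega$ from Lemma \ref{lfd} (2). Since $G$ acts freely, there is $m\geq1$ such that the sets $\Omega'_n=h^{mn}\Omega'$, $n\geq0$, are pairwise disjoint. Put $\Omega_n=h^{mn}\Omega$. Translating by $h^{mn}$ and using the invariance of $f$, we get
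$$c_n:Z_n\ra Z'_n,\quad a_n:Z_n\ra N,\quad a'_n:Z'_n\ra M,\qquad fa_n=a'_nc_n,$$
where $Z_n,Z'_n$ are supported in $\Omega_n$ and $a_n$ does not factor through $c_n$.

For $I\subseteq\{1,2,\dots\}$ let $N_I$ be the pushout of
$$N\xleftarrow{\ (a_n)\ }\bigoplus_{n\in I}Z_n\xrightarrow{\ \oplus c_n\ }\bigoplus_{n\in I}Z'_n.$$
This is an lfd module. The canonical map $j_I:N\ra N_I$ is bijective outside $\bigcup_{n\in I}\Omega_n$, and $f=p_Ij_I$ for some $p_I:N_I\ra M$. Since $0\notin I$, the map $T(j_I)$ is bijective. Put $w_I=T(j_I)(w)$. For $I\subseteq I'$ there is a canonical map $N_I\ra N_{I'}$ which carries $w_I$ to $w_{I'}$ and is bijective outside $\bigcup_{n\in I'\setminus I}\Omega_n$. A window for $U\in\CC$ meets only finitely many $\Omega_n$. Hence $I\mapsto\dim_KU(N_I)$ is locally constant on the Cantor space of all subsets $I$.

\textit{Step 2: if $k\geq1$, $k\notin I$ and $I'=I\cup\{k\}$, then no homomorphism $N_{I'}\ra N_I$ carries $w_{I'}$ to $w_I$.} Otherwise, composing with $j_{I'}$, we obtain $t:N\ra N_I$ such that $T(t)(w)=w_I$ and $ta_k=bc_k$ for some $b:Z'_k\ra N_I$. For $n\in\{0,k\}$ the map $j_I$ is bijective on $\Omega'_n$. By the choice of $\Omega'$ and the equivariance of $N$, there is $e_n\in\End_R(N)$ such that $t=j_Ie_n$ on $\Omega_n$.

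As $\Omega_0$ is a window for $T$, we get $T(e_0)(w)=w$. Thus $1-e_0$ is not invertible and $\chi(e_0)=1$. As $\Omega_k$ is a window for $\Hom_R(Z'_k,-)$, we have $b=j_Ib'$ with $b':Z'_k\ra N$. Since $Z_k$ is supported in $\Omega_k$, it follows that $e_ka_k=b'c_k$. So $e_k$ is not invertible and $\chi(e_k)=0$. Consequently, $e_0-e_k$ is invertible.

On the other hand, $p_It-fe_n$ vanishes on $\Omega_n$, so it is localizable for $n\in\{0,k\}$. Hence $f(e_0-e_k)$ is localizable, and so is $f$. This contradiction completes Step 2.

\textit{Step 3.} For $I,I'$ as in Step 2, Lemma \ref{pointed} gives $U\subseteq T$ with $w_{I'}\in U(N_{I'})$ and $w_I\notin U(N_I)$. The canonical bijection $T(N_I)\ra T(N_{I'})$ maps $U(N_I)$ into $U(N_{I'})$ and $w_I$ to $w_{I'}$. Therefore $\dim_KU(N_I)<\dim_KU(N_{I'})$. Every nonempty open subset of the Cantor space contains such a pair $I,I'$. This contradicts Lemma \ref{scattered}. \epv

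An \textit{$h$-relation} on $T\in\CC$ is a subobject $L\subseteq T\oplus hT$. An \textit{$L$-path} in an $R$-module $M$ is a sequence $(z_n)_{n\in\ZZ}$ such that
$$z_n\in(h^nT)(M)\quad\text{and}\quad(z_n,z_{n+1})\in(h^nL)(M)\quad\text{for all }n.$$
Homomorphisms of $R$-modules carry paths to paths. If $M$ is $\gen h$-equivariant, a path is just a sequence in $T(M)$ with $(z_n,z_{n+1})\in L(M)$ for all $n$. In this case the constant paths form the space
$$\Fix_L(M)=\{z\in T(M)\mid(z,z)\in L(M)\}.$$

Assume that $u:T\ra hT$ is an isomorphism in $\CC/\CC_\alpha$. Its graph is represented by an $h$-relation $L$, which we call \textit{a graph of $u$}. Both projections $L\ra T$ and $L\ra hT$ are invertible in $\CC/\CC_\alpha$. If $\CC_\alpha$ annihilates $M$, then each $(h^nL)(M)$ is the graph of a bijection. So a path in such a module is zero as soon as one of its terms is zero.

For a simple object $S$ of $\CC/\CC_\alpha$, let $G_S$ be the group of all $g\in G$ such that $gS\cong S$ in $\CC/\CC_\alpha$.

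\begin{prop}\label{stab}
Assume that $S$ is simple in $\CC/\CC_\alpha$ and $h\in G_S$ has infinite order. Then $\End_{\CC/\CC_\alpha}(S)=K$ and $\gen h$ has finite index in $G_S$.
\end{prop}

{\bf Proof.} Let $u:S\ra hS$ be an isomorphism in $\CC/\CC_\alpha$, $L$ a graph of $u$ and $\Omega$ a window for $S$. By (P2) there are a module $M$ annihilated by $\CC_\alpha$ and an element $0\neq z\in S(M)$ which defines an injective envelope $\Hom_{\CC/\CC_\alpha}(S,-)\ra\ev_M$. The elements $z\in(hS)({}^hM)$ and $u_M(z)\in(hS)(M)$ both define injective envelopes of $\Hom_{\CC/\CC_\alpha}(hS,-)$. Hence some isomorphism ${}^hM\ra M$ carries the first to the second. It makes $M$ an $R/\gen h$-module with $z\in\Fix_L(M)$.

Write $M=\varinjlim_{i\geq i_0}M_i$ with $M_i\in\md(R/\gen h)$, so that $z$ comes from some $z'\in\Fix_L(M_{i_0})$. Decompose $M_{i_0}$ into indecomposable $R$-modules. For some summand $N$, the component of $z'$ in $S(N)$ has nonzero image in $S(M)$. Projecting the constant path $z'$ to $N$, we obtain a path $(y_n)$ in $N$ whose image in $M$ is nonzero. All terms of this image are nonzero. Thus $(h^nS)(N)\neq0$, so $\supp(N)$ meets $h^n\Omega$ for every $n$ and is infinite. By Lemma \ref{lfd} (3) for the group $\gen h$, the module $N$ has the structure of an $h^k$-line for some $k\geq1$. It is ranked, because $S(N)\neq0$.

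None of the maps $f_i:N\ra M_i$ is localizable. Indeed, suppose that a finite homomorphism $v$ agrees with $f_i$ on $\Omega$. Then $S(v)=S(f_i)$, and $(h^nS)(v)=0$ for almost all $n$. So the composite of $v$ with $M_i\ra M$ carries $(y_n)$ to a nonzero path with a zero term, which is impossible. By Proposition \ref{rigid}, all $f_i$ are split monomorphisms. Passing to the limit, $U(N)\ra U(M)$ is injective for every $U\in\CC$. Hence $\CC_\alpha$ annihilates $N$.

The division algebra $\End_{\CC/\CC_\alpha}(S)$ now acts on the nonzero finite dimensional space $S(N)$, so it equals $K$. If $g\in G_S$, then $(gS)(N)\cong S(N)\neq0$, so $g\Omega$ meets $\supp(N)$. This support is a finite union of $\gen{h^k}$-orbits and $G$ acts freely. So there are only finitely many possibilities for the coset $\gen{h^k}g$. \epv

\section{Modules of the second kind}

In this section and the next one we assume that $G$ satisfies $(*)$. Let $\md(\Lambda)$ be the category of finite dimensional $\Lambda$-modules. If $N$ is an $h$-line and $V\in\md(\Lambda)$, then $N\otimes_KV$ with the diagonal action belongs to $\md(R/\gen h)$.

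\begin{prop}\label{second}
Assume that $X\in\md(A)$ is of the second kind and $T(X)\neq0$ for some $T\in\CC_{\alpha+1}$. Then there are an element $h\in G$ of infinite order and an $h$-line $N$, which is a direct summand of the $R$-module $X$, with the following properties.
\begin{enumerate}[\rm(1)]
\item There are $\beta\leq\alpha$ and a simple object $S$ of $\CC/\CC_\beta$ such that $\CC_\beta$ annihilates $N$, $S(N)\neq0$ and $h\in G_S$.
\item If $Y\in\md(A)$ is indecomposable and $N$ is a direct summand of the $R$-module $Y$, then the $A$-module $Y$ is a direct summand of $\Ind(N\otimes V)$ for some $V\in\md(\Lambda)$.
\item If $f:X\ra Y$ is a homomorphism in $\md(A)$ and $f\notin\CI$, then $fj$ is a split monomorphism of $R$-modules for some $j:N\ra X$.
\end{enumerate}
\end{prop}

{\bf Proof.} Choose an indecomposable summand $N$ of the $R$-module $X$ with $T(N)\neq0$. Take $S\in\CC$ with $S(N)\neq0$ and with $\kg(S)=\beta+1$ least possible. Then $\beta\leq\alpha$ and $\CC_\beta$ annihilates $N$. Replacing $S$ by a subquotient, we may assume that $S$ is simple in $\CC/\CC_\beta$. For $g\in G_N$ we have $(gS)(N)\neq0$. So, by (P1) and (P2), the simple objects represented by $S$ and $gS$ both embed in the indecomposable injective object $\ev_N$. They are therefore isomorphic, and $G_N\subseteq G_S$.

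We choose a subgroup $H\subseteq G_N$ whose index is finite and invertible in $K$. If $G_N$ is finite, take $H=1$; then $N\in\md(R)$ by Lemma \ref{lfd} (3). If $G_N$ is infinite, it has an element of infinite order by $(*)$, so it is virtually cyclic by Proposition \ref{stab}. Such a group has a finite normal subgroup $C$ with infinite cyclic or infinite dihedral quotient \cite[Lemma 4.1]{Wa}. Let $h$ lift a generator of the group of translations in the quotient, and take $H=\gen h$. The index of $H$ is $|C|$ or $2|C|$, respectively. In both cases this is the order of a finite subgroup of $G$, so it is invertible in $K$. Fix an isomorphism ${}^hN\cong N$. Then $N$ is a ranked $h$-line by Lemma \ref{lfd} (3), and (1) holds.

Let $Y$ be as in (2). In both cases we show that $Y$ is a summand of $\Ind(N\otimes V)$ for a finite dimensional $KH$-module $V$. Consider the $H$-invariant pairing
$$\Hom_R(Y,N)\times\Hom_R(N,Y)\ra K,\qquad(b,a)\mapsto\chi(ba).$$
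It is nonzero. Its two kernels consist of the maps which are not split epimorphisms and not split monomorphisms, respectively. They have finite dimensional $H$-stable complements $V'\subseteq\Hom_R(Y,N)$ and $V\subseteq\Hom_R(N,Y)$. This is clear for $H=1$, and follows from Proposition \ref{rigid} and Lemma \ref{smith} (1) for $H=\gen h$. Let $(b_i)$ and $(a_i)$ be dual bases of $V'$ and $V$. Then $\varepsilon=\sum_ia_ib_i$ is the composite of the $H$-invariant map $\sum_ib_i\otimes a_i:Y\ra N\otimes V$ and the $H$-invariant evaluation $N\otimes V\ra Y$. For all $a,b$ we have
$$\chi(b\varepsilon a)=\sum_i\chi(ba_i)\chi(b_ia)=\chi(ba).$$

Let $g\in G_N$ and let $\theta:{}^gN\ra N$ be an isomorphism. The bijections $a\mapsto\sigma_g\circ{}^ga\circ\theta^{-1}$ and $b\mapsto\theta\circ{}^gb\circ\sigma_g^{-1}$ preserve the pairing and turn $\sum_ia_ib_i$ into $g\cdot\varepsilon$. Hence $\chi(b(g\cdot\varepsilon)a)=\chi(ba)$ for all $a,b$. If $g\notin G_N$, then $g\cdot\varepsilon$ factors through a finite sum of copies of ${}^gN\not\cong N$, so $\chi(b(g\cdot\varepsilon)a)=0$. Put $e=\Tr_H^G(\varepsilon)\in\End_A(Y)$. Since $\chi$ can be computed at a single object, we obtain $\chi(bea)=[G_N:H]\chi(ba)$. By induction,
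$$\chi(be^na)=[G_N:H]^n\chi(ba)\qquad\text{for all }n\geq1.$$
Thus $e$ is not nilpotent, so it is an automorphism of $Y$. By (\ref{trace}), $Y$ is a summand of $\Ind(N\otimes V)$.

Taking $Y=X$ excludes the case $H=1$, because $X$ is of the second kind. So (1) and (2) are proved. For (3), let $r:\Ind(N\otimes V)\ra X$ be a split epimorphism. If no $fj$ is a split monomorphism, then $fr\iota:N\otimes V\ra Y$ is localizable by Proposition \ref{rigid}. Lemma \ref{transfer} gives $fr\in\CI$, and so $f\in\CI$. \epv

For $U\in\CD$, let $U^\circ$ be the subfunctor of $U$ generated by all the spaces $U(F_\lambda(Z))$, $Z\in\md(R)$. It need not be finitely generated. The next lemma says that modules of the second kind add at most one level to the filtration.

\begin{lm}\label{onelevel}
Assume that $U\in\CD$ is a subquotient of $\Phi(T)$, where $\kg(T)<\infty$. If $\gamma\geq0$ and all finitely generated subfunctors of $U^\circ$ belong to $\CD_\gamma$, then $U\in\CD_{\gamma+1}$.
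\end{lm}

{\bf Proof.} Call a $K$-linear functor from $\md(A)$ or $\md(\Lambda)$ to $\md(K)$ \textit{narrow} if there is a bound on the number of factors of infinite length in finite chains of its subfunctors. Narrow functors are closed under subfunctors, quotients and extensions.

Representable functors on $\md(\Lambda)$ are narrow. Indeed, for $0\neq\lambda\in K$ the functor $\Hom_\Lambda(\Lambda/(h-\lambda),-)$ is one dimensional on the modules $\Lambda/(h-\lambda)^n$ and vanishes on the other indecomposables. It sends the embeddings between these modules to isomorphisms. So each of its proper quotients has finite length. By left exactness, any representable functor has a finite filtration whose factors embed in functors of this form.

We claim that $Q=\Hom_A(X,-)/\CI(X,-)$ is narrow for every indecomposable $X\in\md(A)$ with $T(X)\neq0$. If $X$ is not of the second kind, then $Q=0$. Otherwise take $h$ and $N$ from Proposition \ref{second}, and put $\Theta(V)=\Ind(N\otimes V)$. Write $\Hom_R(X,N)=J(X,N)\oplus E$ as in Lemma \ref{smith}. By (\ref{adj}),
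$$\Hom_A(X,\Theta(V))\cong(J(X,N)\otimes V)^{\gen h}\oplus(E\otimes V)^{\gen h}$$
naturally in $V$. The first summand lies in $\CI$ by Lemma \ref{transfer}, and the second is $\Hom_\Lambda(DE,V)$. So $Q\circ\Theta$ is narrow. By Proposition \ref{second} (3) and (2), every indecomposable $Y$ with $Q(Y)\neq0$ is a summand of $\Theta(V)$ for an indecomposable $V$. Hence a subquotient of $Q$ of infinite length still has infinite length after composing with $\Theta$. This proves the claim.

The functor $U$ is generated by finitely many elements at indecomposables $X$ with $T(X)\neq0$. So $U/U^\circ$ is a quotient of a finite sum of functors $Q$ as above, and it is narrow.

Now let $U_1\subseteq U_2\subseteq U$ be subobjects in $\CD$ such that $(U_2+U^\circ)/(U_1+U^\circ)$ has finite length. This functor is isomorphic to $U_2/U'$, where $U'=U_1+(U_2\cap U^\circ)$. It is finitely presented, so $U'$ is finitely generated. Then $U'/U_1$ is a quotient of a finitely generated subfunctor of $U^\circ$, and it belongs to $\CD_\gamma$. As $\gamma\geq0$, we get $U_2/U_1\in\CD_\gamma$. Since $U/U^\circ$ is narrow, the number of factors outside $\CD_\gamma$ in chains of subobjects of $U$ is bounded. \epv

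\section{Equality of Krull-Gabriel dimensions}

We prove the following statement by transfinite induction:
\begin{equation}\tag{$\mathrm{I}_\alpha$}
\Phi(\CC_\beta)\subseteq\CD_\beta\quad\text{for all }\beta\leq\alpha.
\end{equation}
If it holds, then $\Phi$ induces an exact functor $\CC/\CC_\alpha\ra\CD/\CD_\alpha$, which we also denote by $\Phi$. By (\ref{dual}), the statement then holds for $R^{\op}$ too.

An $h$-relation $L$ on $T$ defines a subobject $\Fix_L$ of $\Phi(T)$ in $\CD$, namely the preimage of $\Phi(L)$ under the diagonal. The next proposition makes up for the level lost in Lemma \ref{onelevel}.

\begin{prop}\label{fix}
Assume $(\mathrm{I}_\alpha)$. Let $\kg(T)<\infty$, let $u:T\ra hT$ be an isomorphism in $\CC/\CC_\alpha$ and let $L$ be a graph of $u$. Then $\Fix_L\in\CD_\alpha$, and $1-\Phi(u)$ is an automorphism of $\Phi(T)$ in $\CD/\CD_\alpha$.
\end{prop}

{\bf Proof.} Put $P=\Fix_L$. Let $B$ be the direct sum of the kernels and cokernels of the projections $L\ra T$ and $L\ra hT$, and put $\beta=\kg(B)\leq\alpha$. We show that $P\in\CD_\beta$.

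Assume first that $\beta\leq0$. Let $Z\in\md(R)$ be indecomposable with $T(Z)\neq0$. The number $\dim_KT({}^{h^n}Z)$ is zero for almost all $n$, so it is not constant in $n$. Hence $B({}^{h^n}Z)\neq0$ for some $n$. Thus the modules $Z$ in question lie in finitely many $\gen h$-orbits, and there are none if $\beta=-1$. Each orbit contains only finitely many of them. So $T\in\CC_\beta$ and $P\subseteq\Phi(T)\in\CD_\beta$.

Now assume that $\beta=\gamma+1$ with $\gamma\geq0$. Let $\Pi_n(M)$ be the space of all $L$-paths $(z_i)$ in $M$ with $z_i=0$ for $i\notin\{1,\dots,n\}$, so $\Pi_0=0$. The functor $\Pi_n$ belongs to $\CC$, being the kernel of a morphism
$$\bigoplus_{i=1}^nh^iT\ra\bigoplus_{i=0}^n(h^iT\oplus h^{i+1}T)/h^iL.$$
It contains $\Pi_{n-1}$ and $h\Pi_{n-1}$, which are given by $z_n=0$ and $z_1=0$, respectively. Write the image of the last coordinate $z_n:\Pi_n\ra h^nT$ as $h^nB_n$ with $B_n\subseteq T$, and put $B_0=0$. This morphism has kernel $\Pi_{n-1}$ and maps $h\Pi_{n-1}$ onto $h^nB_{n-1}$. Hence $B_{n-1}\subseteq B_n$ and
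\begin{equation}\label{ends}
\Pi_n/(\Pi_{n-1}+h\Pi_{n-1})\cong h^n(B_n/B_{n-1}).
\end{equation}
Since $z_{n+1}=0$, all $B_n$ lie in $\Ker(L\ra hT)\subseteq T$, which has finite length in $\CC/\CC_\gamma$. So $B_n/B_{n-1}\in\CC_\beta$ for all $n$, and there is $m$ such that $B_n/B_{n-1}\in\CC_\gamma$ for all $n>m$.

If $X\in\md(A)$ and $(z_i)\in\Pi_n(X)$, then $z=\sum_iz_i$ satisfies $(z,z)=\sum_i(z_i,z_{i+1})\in L(X)$. So summation is a morphism $\Phi(\Pi_n)\ra P$. Let $P_n$ be its image. Both $\Phi(\Pi_{n-1})$ and $\Phi(h\Pi_{n-1})$ are mapped onto $P_{n-1}$. By (\ref{ends}), $P_n/P_{n-1}$ is a quotient of $\Phi(B_n/B_{n-1})$. Now $(\mathrm{I}_\alpha)$ gives
\begin{equation}\label{levels}
P_m\in\CD_\beta\qquad\text{and}\qquad P_n/P_m\in\CD_\gamma\quad\text{for all }n\geq m.
\end{equation}

We claim that $P^\circ\subseteq\bigcup_nP_n$. Let $X=F_\lambda(Z)$ and $z\in P(X)$. Choose a set $\Sigma$ of representatives of the cosets $\gen hg$ in $G$. Let $\rho\in\End_R(X)$ be the projection of $X=\bigoplus_{g\in G}{}^gZ$ onto $\bigoplus_{g\in\Sigma}{}^gZ$. It carries the constant path $z$ to the path with terms $z_i=T(h^{-i}\cdot\rho)(z)$. The maps $h^{-i}\cdot\rho$, $i\in\ZZ$, are the projections of a direct sum decomposition of $X$. So almost all $z_i$ vanish and $\sum_iz_i=z$. After a shift of indices this path lies in some $\Pi_n(X)$, which proves the claim.

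By the claim and (\ref{levels}), Lemma \ref{onelevel} applies to $P/P_m$. Hence $P/P_m\in\CD_{\gamma+1}$, and so $P\in\CD_\beta$.

In $\CD/\CD_\alpha$ the object $P$ is the kernel of $1-\Phi(u)$, so $1-\Phi(u)$ is a monomorphism. Apply this over $R^{\op}$ to $v=(u^\vee)^{-1}:T^\vee\ra hT^\vee$. By (\ref{dual}), the dual of $1-\Phi(u)$ is $-\Phi(v)^{-1}(1-\Phi(v))$, which is a monomorphism. Therefore $1-\Phi(u)$ is also an epimorphism. \epv

The following lemma takes the place of the density of $F_\lambda$.

\begin{lm}\label{dense}
Assume $(\mathrm{I}_\alpha)$ and let $T\in\CC_{\alpha+1}$. Every subobject of $\Phi(T)$ in $\CD/\CD_\alpha$ is represented by the image of a morphism $\Hom_A(F_\lambda(Z),-)\ra\Phi(T)$ of $\CD$, for some $Z\in\md(R)$.
\end{lm}

{\bf Proof.} Such a subobject comes from a subobject in $\CD$. The latter is a finite sum of images of functors $\Hom_A(X,-)$, with $X$ indecomposable and $T(X)\neq0$. So it suffices to find, for each such $X$, a homomorphism $X\ra F_\lambda(Z)$ for which the cokernel of $\Hom_A(F_\lambda(Z),-)\ra\Hom_A(X,-)$ lies in $\CD_\alpha$. If $X$ is not of the second kind, take a split monomorphism.

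Otherwise take $h,N,\beta,S$ from Proposition \ref{second} and an isomorphism $u:S\ra hS$ in $\CC/\CC_\beta$. By part (2) of that proposition, the $R$-module $X$ is a summand of a direct sum of translates of $N$. So $\CC_\beta$ annihilates $X$, and $u$ induces an automorphism of the finite dimensional space $S(X)$. Let $z=(z_1,\dots,z_n)$ be a basis of $S(X)$. Composing $u^{\oplus n}$ with a suitable matrix in $\mathrm{GL}_n(K)$, we obtain an isomorphism $S^n\ra hS^n$ in $\CC/\CC_\beta$ which fixes $z\in S^n(X)$. Let $L$ be a graph of it. Then $z\in\Fix_L(X)$, and $\Fix_L\in\CD_\alpha$ by Proposition \ref{fix}.

Let $W$ be the kernel of the morphism $\Hom_A(X,-)\ra\Fix_L$ given by $z$. It consists of the homomorphisms $f$ with $S(f)=0$. Since $S(N)\neq0$, Proposition \ref{second} (3) gives $W\subseteq\CI(X,-)$. Being finitely generated, $W$ lies in the image of $\Hom_A(F_\lambda(Z),-)\ra\Hom_A(X,-)$ for a single homomorphism $X\ra F_\lambda(Z)$. The cokernel is a quotient of $\Hom_A(X,-)/W\in\CD_\alpha$. \epv

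We can now prove the main result. As explained in Section 3, it contains Theorem \ref{main}.

\begin{thm}\label{detailed}
Assume that $G$ acts freely on the objects of a locally bounded $K$-category $R$ and satisfies $(*)$. Put $A=R/G$ and let $\alpha\geq-1$.
\begin{enumerate}[\rm(1)]
\item A functor $T\in\CC$ lies in $\CC_\alpha$ if and only if $\Phi(T)$ lies in $\CD_\alpha$.
\item $\KG(R)=\KG(A)$.
\item If $G$ is torsion-free, then $\Phi:\CC/\CC_\alpha\ra\CD/\CD_\alpha$ preserves simple objects.
\end{enumerate}
\end{thm}

{\bf Proof.} (1) By Lemma \ref{easy} (1), it remains to prove $(\mathrm{I}_\alpha)$. The case $\alpha=-1$ and the limit steps are clear. Assume $(\mathrm{I}_\alpha)$, and let $S$ be simple in $\overline\CC=\CC/\CC_\alpha$. To get $(\mathrm{I}_{\alpha+1})$ it suffices to show that $\Phi(S)$ has finite length in $\overline\CD=\CD/\CD_\alpha$.

Consider the algebra
$$\Gamma=\bigoplus_{g\in G_S}\Gamma_g,\qquad\Gamma_g=\Hom_{\overline\CC}(S,gS),$$
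with the product $v\cdot u=(gv)\circ u$ for $u\in\Gamma_g$. Its nonzero homogeneous elements are invertible. Since $\Phi\circ g=\Phi$, the functor $\Phi$ induces an algebra homomorphism $\varphi:\Gamma\ra\End_{\overline\CD}(\Phi(S))$.

We claim that every subobject $U$ of $\Phi(S)$ in $\overline\CD$ is a finite sum of objects $\im\varphi(\xi)$, $\xi\in\Gamma$. By Lemmas \ref{dense} and \ref{easy} (3), there are a finite set $\Sigma\subseteq G$ and a morphism $v:\Hom_R(Z,-)\ra\bigoplus_{g\in\Sigma}gS$ such that $U$ is the image of $\Phi(\im v)$ under the sum map $\Phi(S)^\Sigma\ra\Phi(S)$. In $\overline\CC$ the object $\im v$ is semisimple. So it is a finite sum of images of morphisms $(w_g):g_0S\ra\bigoplus_{g\in\Sigma}gS$ with $g_0\in\Sigma$. Such a morphism contributes to $U$ the image of
$$\sum_{g\in\Sigma}\Phi(w_g)=\varphi\Big(\sum_{g\in\Sigma}g_0^{-1}w_g\Big).$$
This proves the claim.

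Next we choose a subalgebra $\Gamma'\subseteq\Gamma$. If $G_S$ is finite, let $\Gamma'$ be the division algebra $\Gamma_1$ and put $r=|G_S|$. If $G_S$ is infinite, it contains an element $h$ of infinite order by $(*)$. Take $0\neq u\in\Gamma_h$, and put $\Gamma'=K[u,u^{-1}]$ and $r=[G_S:\gen h]$. By Proposition \ref{stab}, $r$ is finite and each $\Gamma_g$ is one dimensional. In both cases $\Gamma$ is a free right $\Gamma'$-module of rank $r$. Moreover, $\varphi$ sends nonzero elements of $\Gamma'$ to automorphisms. In the second case this follows from Proposition \ref{fix}, since a nonzero Laurent polynomial is a product of a unit and factors $1-\lambda u$ with $0\neq\lambda\in K$.

For $U\subseteq\Phi(S)$ in $\overline\CD$ put $\Gamma(U)=\{\xi\in\Gamma\mid\im\varphi(\xi)\subseteq U\}$. This is a right $\Gamma'$-submodule of $\Gamma$, and it determines $U$ by the claim. The quotient $\Gamma/\Gamma(U)$ is torsion-free over $\Gamma'$, because $\im\varphi(\xi q)=\im\varphi(\xi)$ for $0\neq q\in\Gamma'$. Hence a proper inclusion of subobjects strictly increases the rank of $\Gamma(U)$. So $\Phi(S)$ has length at most $r$, and the induction is complete.

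(2) By (1) and Lemma \ref{easy} (2), $\CC_\alpha=\CC$ if and only if $\CD_\alpha=\CD$.

(3) A nontrivial torsion-free virtually cyclic group is infinite cyclic. So $G_S$ is trivial or infinite cyclic, and we can take $r=1$ above. Finally, $\Phi(S)\notin\CD_\alpha$ by (1). \epv

\section{Repetitive categories and other applications}

Let $B$ be a basic finite dimensional algebra and $\widehat B$ its repetitive category \cite{HW}. The Nakayama automorphism $\nu$ of $\widehat B$ generates an infinite cyclic group acting freely on the objects, and $\widehat B/\gen\nu$ is the trivial extension $\mathrm{T}(B)=B\ltimes DB$. The inequality $\KG(\widehat B)\leq\KG(\mathrm{T}(B))$ is noted in \cite[Section 2]{EJP}. It is always an equality.

\begin{cor}
Assume that $B$ is any basic finite dimensional $K$-algebra and $G$ is a group of $K$-linear automorphisms of $\widehat B$ which acts freely on the objects and satisfies $(*)$. Then
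$$\KG(\widehat B/G)=\KG(\widehat B)=\KG(\mathrm{T}(B)).$$
\end{cor}

{\bf Proof.} Apply Theorem \ref{main} to $G$ and to $\gen\nu$. \epv

In the same way, any two algebras with a common Galois covering have equal Krull-Gabriel dimensions, provided both groups satisfy $(*)$. The theorem also carries results about algebras up to their coverings.

\begin{cor}
Assume that $R$ and $G$ are as in Theorem \ref{main} and $G$ has finitely many orbits on the objects. Then $\KG(R)\neq1$. If $R/G$ is a hereditary algebra of Euclidean type, then $\KG(R)=2$.
\end{cor}

{\bf Proof.} A finite dimensional $K$-algebra never has Krull-Gabriel dimension $1$ by \cite[11.4]{Kr2}, and a hereditary algebra of Euclidean type has dimension $2$ by \cite{Ge}. Now use Theorem \ref{main}. \epv

For the universal covering of the Kronecker algebra this recovers the value $2$, which is attributed to G. Bobi\'nski in \cite[Section 4]{P1}.

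\begin{rem}\label{sharp}
The condition on the characteristic cannot be dropped from Theorem \ref{main} (1). Let $K$ have characteristic $p>0$, and let $G=(\ZZ/p)^2$ with generators $g_1,g_2$. Consider the quiver with vertices $x_g,y_g$, for $g\in G$, and with arrows from $x_g$ to $y_g$, $y_{gg_1}$ and $y_{gg_2}$. Then $G$ acts freely on the objects of its path category $R$. The module $N$ with $K$ at all vertices and identities on all arrows is $G$-equivariant, and $\End_R(N)=K$. So $V\mapsto N\otimes V$ is a fully faithful functor $\md(KG)\ra\md(A)$. Let $S\in\CC_0$ be the simple functor with $S(N)\neq0$. Then $\Phi(S)(N\otimes V)\neq0$ for all $V\neq0$. Since $KG$ is representation-infinite, $\Phi(S)\notin\CD_0$.

Here $R$ and $A$ are both wild, so the example does not contradict the equality $\KG(R)=\KG(A)$. We do not know whether this equality can fail for a group which does not satisfy $(*)$.
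\end{rem}

\end{document}
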